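# Transverse single-spin asymmetry of isolated photons in proton-proton collisions: a transversity contribution and bounds for the sign test

Claude

*Autonomous unpublished manuscript*

**Abstract.** The single-spin asymmetry $A_N$ of isolated photons is considered at order $1/p_T$, in view of a polarised fixed-target experiment at the LHC. It is shown to contain a term missing from both the Generalised Parton Model and the existing twist-3 formulae, in which transversity couples to the chiral-odd distribution amplitude of the photon. This term is computed in closed form at its first non-vanishing order, one loop. For the asymptotic distribution amplitude it is smaller than $\alpha_s^2f_\gamma/p_T$ for any transversity, with $f_\gamma\simeq45$ MeV. The Sivers terms of the two approaches are also compared. In the Compton channel their ratio lies between $-9/8$ and $-9/16$, for any Sivers moment of fixed sign and any decreasing gluon momentum density.

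## I. Introduction and formalism

Transverse single-spin asymmetries in inclusive reactions require a helicity flip and a phase, which massless Born amplitudes do not supply [1]. Two descriptions are in use. The collinear twist-3 approach (CT-3) relies on quark-gluon correlations [2, 3]. The Generalised Parton Model (GPM) assumes universal transverse momentum dependent distributions.

Anselmino, D'Alesio and Melis [4] gave GPM predictions for the proposed AFTER@LHC experiment. For direct photons they found an asymmetry of up to about 5%, similar in size to the CT-3 one [5] and opposite in sign, and they proposed this as a test of the two schemes. Their comparison is numerical, uses two fits of the Sivers function, and attributes the whole asymmetry to the Sivers effect.

The most complete twist-3 result known to us is that of Ref. [6], supplemented by the three-gluon term [7]. It contains twist-3 effects in both protons, and none associated with an isolated photon. A Collins effect has been modelled only for fragmentation photons [8], which isolation suppresses. Ref. [9] traced the opposite signs to a colour factor, but also found an extra GPM term with no CT-3 counterpart.

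In this paper we first bound the ratio of the two Sivers terms without using a fit. We then obtain our main result: an isolated photon does generate a twist-3 asymmetry of its own, and this asymmetry can be calculated. The idea of pairing transversity with the photon distribution amplitude is due to Pire and Szymanowski [10], who applied it at tree level to lepton-pair photoproduction. For $p^\uparrow p\to\gamma X$ the tree-level effect vanishes and a loop is needed.

Let the polarised proton, of momentum $P_A$, move along $+\hat z$ with spin along $\pm\hat y$. The photon, of momentum $p$, lies in the $xz$ plane with $p_x=p_T>0$. Writing $\sigma$ for $E\,d\sigma/d^3p$, we have $A_N=\Delta\sigma/\sigma$ with $\Delta\sigma=(\sigma^\uparrow-\sigma^\downarrow)/2$. For the subprocess $a(xP_A)+b(x'P_B)\to\gamma+3$, with $\hat t=(p_a-p)^2$, we define

$$
x_1=\frac{2p\cdot P_B}{s},\quad x_2=\frac{2p\cdot P_A}{s},\quad \zeta=-\frac{\hat t}{\hat s},\quad \bar\zeta=1-\zeta,\quad r=\frac{\zeta}{\bar\zeta}. \tag{1}
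$$

Then $x=x_1/\bar\zeta$, $x'=x_2/\zeta$ and $p_T^2=x_1x_2s=\zeta\bar\zeta\hat s$. The leading-order cross section is

$$
\sigma={\cal N}\sum_{ab}e_q^2\int_{x_2}^{1-x_1}d\zeta\,f_a(x)f_b(x')H_{ab},\qquad {\cal N}=\frac{\alpha\alpha_s}{s\,p_T^2}. \tag{2}
$$

For $N$ colours, the Compton channel $qg\to\gamma q$ and the annihilation channel $q\bar q\to\gamma g$ have

$$
H_C=\frac1N\Big(\zeta+\frac1\zeta\Big),\qquad H_A=\frac{N^2-1}{N^2}\Big(r+\frac1r\Big). \tag{3}
$$

The gluon density is denoted by $G$, sums over $q$ include antiquarks, and the factorisation scale is kept fixed. The Sivers function measured in SIDIS enters through its moment

$$
K_q(x)=\frac14\int d^2k_\perp\,k_\perp\,\Delta^N\!f_{q/p^\uparrow}(x,k_\perp)=-m_pf_{1T}^{\perp(1)q}(x),\qquad K=\sum_qe_q^2K_q . \tag{4}
$$

## II. $A_N$ for direct photon production: the Sivers effect

In the GPM the quark is on shell and has transverse momentum $\boldsymbol k_\perp$. For a collinear gluon, $\hat s$ and $\hat u$ are unchanged, while $\hat t=-|\boldsymbol p_T-\bar\zeta\boldsymbol k_\perp|^2/\bar\zeta$. The factor $G(x')/p_T^2$ in Eq. (2) is therefore replaced by

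$$
\frac{1}{|\boldsymbol p_T-\bar\zeta\boldsymbol k_\perp|^2}\;G\!\left(\frac{|\boldsymbol p_T-\bar\zeta\boldsymbol k_\perp|^2}{\zeta x_1s}\right).
$$

The intrinsic motion of the gluon is azimuthally symmetric and matters only at higher powers. With the slope $\nu(x')=-d\ln G/d\ln x'$, the term linear in $\boldsymbol k_\perp$ gives

$$
\Delta\sigma^{\rm GPM}_C=\frac{2{\cal N}}{p_T}\int d\zeta\;\bar\zeta\,K(x)\,G(x')\,H_C\,(1+\nu). \tag{5}
$$

The CT-3 soft-gluon-pole term [3, 6, 9] reads, in our variables,

$$
\Delta\sigma^{\text{CT-3}}=\frac{2{\cal N}}{p_T}\sum_qe_q^2\int d\zeta\;\zeta\,(K_q-xK_q')\left[-\frac{N^2}{N^2-1}\,GH_C+\frac{1}{N^2-1}\,f_{\bar q}H_A\right]. \tag{6}
$$

Now $K-xK'=-d(\bar\zeta K)/d\zeta$ and $d(\zeta G)/d\zeta=(1+\nu)G$, while $K(1)=G(1)=0$. For $N=3$, an integration by parts turns the Compton term into

$$
\Delta\sigma^{\text{CT-3}}_C=-\frac98\,\frac{2{\cal N}}{p_T}\int d\zeta\;\bar\zeta\,K(x)\,G(x')\,H_C\left(\nu+\frac{2\zeta^2}{1+\zeta^2}\right). \tag{7}
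$$

Suppose that $K$ does not change sign for $x\ge x_1$, and that $\nu\ge\nu_0>0$ for $x'\ge x_2$. Comparing the integrands of Eqs. (5) and (7) gives, at every photon momentum,

$$
-\frac98\;\le\;\frac{\Delta\sigma^{\text{CT-3}}_C}{\Delta\sigma^{\rm GPM}_C}\;\le\;-\frac98\,\frac{\nu_0}{1+\nu_0}. \tag{8}
$$

If $x'G(x')$ decreases, then $\nu_0=1$ and the upper limit is $-9/16$. Neither constant can be improved: for $K$ concentrated near one value of $x$, they are approached as $\zeta\to1$ and as $\zeta\to0$ with $\nu=\nu_0$. If $K$ has nodes, the same comparison gives

$$
\Big|\Delta\sigma^{\text{CT-3}}_C+\tfrac98\Delta\sigma^{\rm GPM}_C\Big|\le\frac{9}{8(1+\nu_0)}\,\Delta\sigma^{\rm GPM}_C\Big|_{K\to|K|}. \tag{9}
$$

## III. $A_N$ for isolated photon production: the transversity contribution

A real photon can be formed from a collinear quark $1$ and antiquark $2$ of equal helicity, with momenta $up$ and $\bar up$, where $\bar u=1-u$. This is described by the twist-2 distribution amplitude $\phi(u)=\phi(\bar u)$, normalised to one [11]. Its coupling $f_\gamma$ is the quark condensate times its magnetic susceptibility. The other photon distribution amplitudes have couplings of higher dimension and are suppressed by further powers of $p_T$. Since the pair turns entirely into the photon, isolation does not remove this contribution.

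With the pointlike vertex $-iee_q\gamma^\mu$, the rule is to replace the spinors $v(2)\bar u(1)$ of the pair by

$$
-\frac{ee_qf_\gamma}{4N}\,\delta_{i_1i_2}\int_0^1du\,\phi(u)\;(\gamma\cdot\epsilon^*)(\gamma\cdot p). \tag{10}
$$

To fix the sign, notice that a free quark of mass $m>0$ gives Eq. (10) with $f_\gamma\phi=(Nm/4\pi^2)\ln(\Lambda^2/m^2)$. Thus $f_\gamma$ is minus the tensor coefficient of Ref. [12], where lattice QCD gives $f_\gamma\simeq45$ MeV at 2 GeV. We take massless quarks and, as in Ref. [10], assume collinear factorisation.

Spinor conventions are those of Ref. [13]. For momenta in the $xz$ plane we choose real spinors $\lambda=\sqrt{2E}\,(\cos\frac\theta2,\sin\frac\theta2)$, so that $\langle ij\rangle=-[ij]=\det(\lambda_i,\lambda_j)$. In units $\hat s=1$,

$$
\lambda_a=\sqrt{\bar\zeta}\,\lambda_p-\sqrt\zeta\,\lambda_3,\qquad \lambda_b=\sqrt\zeta\,\lambda_p+\sqrt{\bar\zeta}\,\lambda_3,\qquad\langle p3\rangle=1 .
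$$

The quark states polarised along $\pm\hat y$ are $(|+\rangle\pm i|-\rangle)/\sqrt2$. For a photon of positive helicity, Eq. (10) amounts to integrating the amplitude for $ab\to1^+\bar2^+3$ with the weight

$$
-\frac{ee_qf_\gamma}{2\sqrt2\,N}\,\frac{\phi(u)}{\sqrt{u\bar u}}\,\delta_{i_1i_2}. \tag{11}
$$

The resulting amplitude $M_\phi$ flips the quark helicity and requires $a$ to have helicity $+$. It interferes with the pointlike amplitudes in which $a$ has helicity $-$. Omitting the common colour matrix, the non-zero Born amplitudes of this kind are

$$
M_0(q^-g^+\!\to\gamma^+q^-)=2ee_qg\sqrt\zeta,\qquad M_0(q^-\bar q^+\!\to\gamma^+g^-)=-2ee_qg\sqrt r. \tag{12}
$$

Those with the opposite gluon helicity vanish, and have no absorptive part at one loop.

For the helicities of Eq. (12), the tree amplitude for $ab\to1^+\bar2^+3$ is proportional to $[12]^2$, as Eqs. (21) and (23) below show. It vanishes for a collinear pair. The effect therefore starts with the one-loop absorptive part of $M_\phi$, which is infrared finite. Adding the parity-conjugate configuration, the partonic asymmetry is

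$$
\hat a_N=\frac{4M_0\,{\rm Abs}\,M_\phi}{\sum|M|^2}, \tag{13}
$$

where $\sum|M|^2$ equals $8e^2e_q^2g^2(\zeta+1/\zeta)$ or $8e^2e_q^2g^2(r+1/r)$ in the two channels.

Real emission is of the same order in $\alpha_s$, but supplies no phase. In a $2\to3$ tree graph, a $u$-dependent propagator has denominator $2u\,p\cdot p_i$ or $\bar uP^2+uP'^2$, up to $u\leftrightarrow\bar u$. Here $P$ and $P'$ are the momenta of complementary pairs of the four external partons. Both are timelike or both are spacelike, so no denominator vanishes for $0<u<1$. Parity and time reversal then forbid a term linear in the spin.

In Sec. IV we show that

$$
{\rm Abs}\,M_\phi=\frac{ee_qg^5f_\gamma}{32\pi N^3\sqrt{\hat s}}\times
\begin{cases}\sqrt{\bar\zeta}\;\bar\Omega_C & \text{(Compton)}\\ -\bar\Omega_A&\text{(annihilation)}\end{cases}
\qquad \bar\Omega=\int_0^1dv\,\phi(v)\,\Omega(v,\zeta). \tag{14}
$$

Equations (12)–(14) give the contribution of the transversity distribution $h_1$:

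$$
\boxed{\;\Delta\sigma^{\phi}={\cal N}\,\frac{\pi\alpha_s^2f_\gamma}{2N^3p_T}\sum_qe_q^2\int d\zeta\;h_1^q(x)\left[\frac{\zeta\bar\zeta}{N}\,\bar\Omega_C\,G(x')+\frac{N^2-1}{N^2}\,\zeta\,\bar\Omega_A\,f_{\bar q}(x')\right].\;} \tag{15}
$$

To write the kernels we set $\bar v=1-v$, $D_A=\bar\zeta+\zeta v$, $D_B=\zeta+\bar\zeta v$, and

$$
L_A=\ln\frac{D_A}{\zeta v},\qquad L_B=\ln\frac{D_B}{\bar\zeta v},\qquad L=\ln\frac{D_AD_B}{\zeta\bar\zeta\bar v^2}.
$$

For $n_f$ light flavours they are

$$
\begin{aligned}
\Omega_C={}&\frac{N^2-1}{\bar\zeta}L_A+\frac{N^2\bar\zeta+1+\zeta}{\zeta^2}L_B+(1+\zeta-N^2\bar\zeta)L-(N^2+1)\,\zeta\Big(\frac1{D_A}+\frac1{2D_A^2}\Big)\\
&-\frac{N^2\bar\zeta^2+(1+\zeta)^2}{\zeta D_B}+\frac{(N^2+1)(N^2-2)(1+\zeta)}{2D_B^2}+\frac{2N^3(n_f-N)\,\zeta}{3D_B^3},
\end{aligned} \tag{16}
$$

$$
\Omega_A=\left\{\frac{N^2+\zeta-\bar\zeta}{\bar\zeta^2}L_A-(N^2+1)\,\zeta\Big(\frac1{\bar\zeta D_A}+\frac1{2D_A^2}\Big)+(\zeta\leftrightarrow\bar\zeta)\right\}-(N^2-1)L. \tag{17}
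$$

At fixed angle they are at most logarithmic at the end points, so the $v$ integrals converge.

For the asymptotic form $\phi=6v\bar v$, the moments $I_k=\int dv\,\phi/D_B^k$ are

$$
I_1=\zeta I_3=\frac{3(1-\zeta^2)+6\zeta\ln\zeta}{\bar\zeta^3},\qquad I_2=-\frac{12\bar\zeta+6(1+\zeta)\ln\zeta}{\bar\zeta^3},
$$

and

$$
\int dv\,\phi\,L_B=-\ln\bar\zeta+\frac{2\zeta}{\bar\zeta^2}+\frac{\zeta^2(3-\zeta)\ln\zeta}{\bar\zeta^3}.
$$

The moments with $D_A$ follow from $\zeta\leftrightarrow\bar\zeta$, and $L$ has the same integral as $L_A+L_B$. With

$$
Y(\zeta)=\int_0^1\frac{v\,dv}{1-\zeta v}=-\frac{\zeta+\ln\bar\zeta}{\zeta^2},
$$

the results reduce to

$$
\begin{aligned}
\bar\Omega_C&=\tfrac12(N^4-1)(1+\zeta)I_2+\tfrac23\big[3N^2-1+N^3(n_f-N)\big]I_1-(3N^2-1)Y(\zeta),\\
\bar\Omega_A&=(3N^2-1)\big[2-\bar\zeta Y(\zeta)-\zeta Y(\bar\zeta)\big].
\end{aligned} \tag{18}
$$

For $N=n_f=3$ the partonic asymmetries are

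$$
\hat a_N^C=\frac{\pi}{54}\,\frac{\zeta^2\bar\zeta\,\bar\Omega_C}{1+\zeta^2}\,\frac{\alpha_s^2f_\gamma}{p_T},\qquad
\hat a_N^A=\frac{\pi}{54}\,\frac{\zeta^2\bar\zeta\,\bar\Omega_A}{\zeta^2+\bar\zeta^2}\,\frac{\alpha_s^2f_\gamma}{p_T}. \tag{19}
$$

At $90^\circ$ one has $\bar\Omega_C=3800\ln2-2516$ and $\bar\Omega_A=104(1-\ln2)$. The two asymmetries are then $0.69$ and $0.46$ times $\alpha_s^2f_\gamma/p_T$, so the effect does not vanish.

We now bound them at all angles. With $\zeta=e^{-2t}$,

$$
\zeta I_2=\frac{3(t\cosh t-\sinh t)}{\sinh^3t}\le1,
$$

because the coefficients of $t^{2k+1}/(2k+1)!$ in the numerator and denominator obey $6k\le(3^{2k+1}-3)/4$. The Cauchy–Schwarz inequality then gives $I_1\le\zeta^{-1/2}$. Moreover $0\le\bar\zeta Y(\zeta)\le1/2$, and $\zeta(1-\zeta^2)/(1+\zeta^2)<0.31$, the maximum being at $\zeta^2=\sqrt5-2$. Therefore

$$
-\frac{13}{2}\le\frac{\zeta^2\bar\zeta\,\bar\Omega_C}{1+\zeta^2}\le40\times0.31+\frac{13}{3}<17,\qquad
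0\le\frac{\zeta^2\bar\zeta\,\bar\Omega_A}{\zeta^2+\bar\zeta^2}\le\frac{8}{27}\times52<17 .
$$

Since $17\pi<54$ and $|h_1^q|\le f_q$, we obtain, for any parton densities and any photon momentum,

$$
|A_N^\phi|<\frac{\alpha_s^2f_\gamma}{p_T}. \tag{20}
$$

## IV. Computation of the absorptive parts

The one-loop amplitudes for four quarks and a gluon are known at generic momenta [14]. We need only their absorptive part for a collinear colour-singlet pair, which we obtain directly from unitarity.

The tree amplitudes [15] are generated from

$$
M(a^+\to1^+\bar2^+3^-)=2g^2\,T^d_{1a}T^d_{32}\,\frac{[12]^2}{[a1][32]}, \tag{21}
$$

$$
M(a^+\to1^+g_{l_1}^+g_{l_2}^-)=\frac{2g^2[1l_1]^2}{[a1][l_1l_2]}\left(T^{l_1}T^{l_2}\frac{[l_1a]}{[l_2a]}+T^{l_2}T^{l_1}\frac{[1l_1]}{[l_21]}\right). \tag{22}
$$

If the quark $3^-$ is crossed into an incoming antiquark $b^+$, then $[32]$ becomes $-[b2]$. For these helicities a further gluon, of arbitrary momentum $k$, is attached exactly by the factor

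$$
\pm\sqrt2\,g\sum_i{\bf T}_i\,\frac{[p\,i]}{[p\,k][k\,i]}, \tag{23}
$$

where ${\bf T}_i$ is the colour charge of parton $i$. The upper sign is for absorbing helicity $+$, and the lower one for emitting helicity $-$.

The amplitude for $ab\to1\bar23$ has cuts in $\hat s$, $s_{12}$, $s_{13}$ and $s_{23}$. In the first two, the rescattering partons keep their helicities. The five-point tree amplitude is then of order $s_{12}$, while the phase-space integral is at most logarithmic. These two cuts vanish for a collinear pair.

In the other two cuts, one member $j$ of the pair, with momentum fraction $v$, rescatters on parton 3. Since $\phi$ is symmetric, we may add the two cuts at the same $v$. The intermediate partons $l_1^+$ and $l_2^-$ are parameterised by a complex variable, as in Ref. [16]:

$$
\lambda_{l_1}=\frac{\sqrt v\,\lambda_p+z\lambda_3}{\sqrt n},\qquad\lambda_{l_2}=\frac{\lambda_3-\bar z\sqrt v\,\lambda_p}{\sqrt n},\qquad w=|z|^2,\quad n=1+w .
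$$

Square brackets are built from the complex conjugate spinors. Each cut is $1/16\pi$ times the average $\langle F\rangle=\int d^2z\,F/(\pi n^2)$ of the product of two tree amplitudes.

With the colour factors in parentheses, the rescattering amplitudes are $-2g^2$ times

$$
\begin{aligned}
&({\bf T}_j\cdot{\bf T}_3)/w &&\text{for gluon exchange between fermions},\\
&(T^e\otimes T^e)/n &&\text{for } q\bar q\to q\bar q\text{ by annihilation},\\
&(z/n)\,(T^{l_1}T^{l_2}+T^{l_2}T^{l_1}/w) &&\text{for } gg\to q\bar q,\\
&(nT^{l_2}T^3-T^3T^{l_2})/(w\sqrt n)&&\text{for } qg\to qg.
\end{aligned}
$$

We abbreviate $A=\sqrt{vr}$, $B=\sqrt{v/r}$ and $X=(\bar z+A)/(1-Az)$.

**Compton channel.** The spinor ratios in Eq. (23) equal $\varepsilon_i/\sqrt{\zeta\bar\zeta}$. They vanish for the spectator member of the pair, and for $l_1$, $l_2$ and $a$ they are

$$
\varepsilon_1=\frac{\bar z}{B-\bar z},\qquad\varepsilon_2=-\frac1{1+Bz},\qquad\varepsilon_a=-\zeta .
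$$

The colour sums follow from $T^dT^cT^d=-T^c/2N$ and $T^dT^eT^cT^dT^e=(N^2+1)T^c/4N^2$. The table lists all intermediate states. It gives the rescattering factor in units of $-2g^2$, the production factor in units of $2g^2\sqrt{\bar v/\bar\zeta}$, and the colour sum in units of $T^c/4N^2$.

| Cut and state | Rescattering | Production | Colour sum |
|---|---|---|---|
| $s_{13}$: $q^+q^-$ | $1/w$ | $-\bar z^2/(\bar z+A)$ | $\varepsilon_1+\varepsilon_2+(N^2-1)\varepsilon_a$ |
| $s_{23}$: $\bar q^+q^-$, gluon exchange | $1/w$ | $-\bar z^2/(An)$ | $(N^2+1)\varepsilon_1-\varepsilon_2-(N^2-1)\varepsilon_a$ |
| $s_{23}$: annihilation, all flavours, both helicity assignments | $1/n$ | $-\bar z^2/(An)$ | $n_f[N^3(\varepsilon_1+\varepsilon_2)-2N(N^2-1)\varepsilon_a]$ |
| $s_{23}$: annihilation, identical quarks $1\leftrightarrow l_1$ | $1/n$ | $\bar z^2/(\bar z+A)$ | $\varepsilon_1-(N^2+1)\varepsilon_2+(N^2-1)\varepsilon_a$ |
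| $s_{23}$: $g^+g^-$ | $z/n$ | $\bar z^2/(An)$ | $X(\Sigma+\Pi_{12}/w)-\bar z(\Pi_{21}+\Sigma/w)$ |

In the last row the planar and non-planar sums are

$$
\Pi_{ij}=-N^2\varepsilon_i+N^2(N^2-1)\varepsilon_j-(N^2-1)^2\varepsilon_a,\qquad\Sigma=-N^2(\varepsilon_1+\varepsilon_2)+(N^2-1)\varepsilon_a .
$$

Let $J$ be $1/A$ times the sum over rows of the product of the three entries. Collecting the constants with Eq. (11) gives Eq. (14), with $\Omega_C=\langle J\rangle/\bar\zeta^2$.

The average over $\arg z$ is a sum of residues in $\bar z$, once $z$ is replaced by $w/\bar z$. With $\theta_A=\theta(w-A^2)$ and $\bar\theta_A=\theta(1-A^2w)$, and likewise for $B$, one finds $\bar z^2\to0$ and

$$
\begin{aligned}
&\bar z^2\varepsilon_1\to-B^2\theta_B, &&\bar z^2\varepsilon_2\to-B^2w^2\bar\theta_B,\\
&\frac{\bar z^2}{\bar z+A}\to-A\theta_A, &&\bar zX\to A^2wn\,\bar\theta_A,\\
&\frac{\bar z^2\varepsilon_1}{\bar z+A}\to\frac{A^2\theta_A-B^2\theta_B}{A+B}, &&\frac{\bar z^2\varepsilon_2}{\bar z+A}\to\frac{A^2\theta_A-B^2w^2\bar\theta_B}{A-Bw},\\
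&\bar zX\varepsilon_1\to\frac{A^3w^2n\,\bar\theta_A-B^2(A+B)\theta_B}{B-Aw}, &&\bar zX\varepsilon_2\to\frac{B^2w(A-Bw)\bar\theta_B-A^3wn\,\bar\theta_A}{A+B}.
\end{aligned} \tag{24}
$$

The apparent poles in $w$ cancel, so the separate terms may be taken as principal values. The map $w\to1/w$ preserves the measure $dw/n^2$ and turns $\bar\theta$ into $\theta$. Applying it to the $\bar\theta$ terms and setting $\xi=1/n$, we get

$$
\langle J\rangle=\int_0^{\bar\zeta/D_A}d\xi\,F_A+\frac{\bar\zeta^2}{\zeta^2}\int_0^{\zeta/D_B}d\xi\,F_B ,
$$

where

$$
\begin{aligned}
F_A={}&\frac{(N^2-1)\bar\zeta}{1-\xi}+\frac{\bar\zeta^2(1+\zeta-N^2\bar\zeta)}{\bar\zeta-\xi}-(N^2+1)\,\zeta(\bar\zeta+\xi),\\
F_B={}&\frac{N^2\bar\zeta+1+\zeta}{1-\xi}+\frac{\zeta^2(1+\zeta-N^2\bar\zeta)}{\zeta-\xi}-N^2\bar\zeta^2-(1+\zeta)^2\\
&+(N^2+1)(N^2-2)(1+\zeta)\,\xi+2N^3(n_f-N)\,\xi^2 .
\end{aligned} \tag{25}
$$

The poles at $\xi=1$ integrate to $L_A$ and $L_B$, and the other two combine into $L$. This proves Eq. (16).

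**Annihilation channel.** The $s_{13}$ cut has only the state $q^+g^-$. Its production factor is $2g^2\bar z^2\sqrt{\bar v}/[\bar\zeta\sqrt n\,(\bar z+A)]$. The spinor ratios in Eq. (23) equal $\eta_i/\sqrt r$, with

$$
\eta_1=\frac{\bar z}{B},\qquad\eta_a=-\frac{nr}{1-Az},\qquad\eta_b=\frac{n}{1+Bz}.
$$

This cut contributes $U(\zeta)/\bar\zeta$ to $\Omega_A$, where

$$
U=\left\langle\frac{\bar z^2\,\big[w(\eta_1-\eta_a+\eta_b)+N^2(\eta_1-n\eta_a-\eta_b)\big]}{A\,wn\,(\bar z+A)}\right\rangle. \tag{26}
$$

Besides Eq. (24), we need

$$
\frac{\bar z^3}{\bar z+A}\to A^2\theta_A,\qquad\frac{\bar z^2}{(\bar z+A)(1-Az)}\to-\frac An\,(\theta_A-w^2\bar\theta_A).
$$

The same steps as before give

$$
U=\frac{N^2+\zeta}{\bar\zeta}L_A-\frac{\bar\zeta}{\zeta}L_B+\bar\zeta(\zeta-N^2\bar\zeta)L-(N^2+1)\left[\frac{\zeta(1+\bar\zeta)}{D_A}+\frac{\zeta\bar\zeta}{2D_A^2}-\frac{\bar\zeta^2}{D_B}\right]. \tag{27}
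$$

By charge conjugation the $s_{23}$ cut contributes $U(\bar\zeta)/\zeta$. The sum of the two is Eq. (17).

**Checks.** The two kernels were computed separately, but they are cuts of one crossing-symmetric amplitude. Take all momenta outgoing, call the quark legs $a$ and $3$ and the gluon $g$, and set $P_i=2p\cdot p_i$. After removing the helicity factor $\langle3a\rangle\langle g|a|p]^2$, the cuts in $vP_3$ and $vP_g$ are proportional to

$$
C_3=-\frac{\Omega_C}{P_aP_3^2}\quad\Big(\zeta=-\frac{P_a}{P_3}\Big),\qquad C_g=\frac{\Omega_A}{P_aP_3P_g}\quad\Big(\zeta=-\frac{P_a}{P_g}\Big).
$$

The cut $C_a$ follows from $C_3$ by $a\leftrightarrow3$. The decomposition into scalar integrals [17] imposes two conditions.

First, a one-mass box must have equal coefficients in its two massless channels and the opposite coefficient in its massive one. Indeed:

- $L_A$ in $C_3$ has coefficient $(N^2-1)/(P_aP_3P_g)$, and $L$ in $C_g$ has the opposite one.
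- $L_B$ has coefficient $(N^2P_g+P_a-P_3)/(P_a^3P_3)$ in both $C_3$ and $C_g$, and $L$ in $C_a$ has the opposite one.

Second, since the tree amplitude vanishes, the bubble coefficients must add up to zero. These are the non-logarithmic terms of the cuts. With $\Delta_{ij}(v)=vP_i-\bar vP_j=-\Delta_{ji}(\bar v)$, the $D_B$ terms of $C_3$ cancel those of $C_a$ under $v\leftrightarrow\bar v$. The $D_A$ terms of $C_3$ are

$$
-(N^2+1)\left[\frac1{P_3^2\Delta_{3g}}+\frac1{2P_3\Delta_{3g}^2}\right].
$$

Together with the corresponding terms of $C_a$, they cancel against $C_g$.

## V. Comments and conclusions

A few remarks place these results in the context of a fixed-target measurement.

- The asymmetry of an isolated photon is not generated by the twist-3 structure of the protons alone. Equation (15) has the same power of $p_T$ and must be added to the results of Refs. [4–7]. It contains no new unknown function, since $h_1$, $f_\gamma$ and $\phi$ all appear in other processes. Unlike the quark-mass term of Ref. [1], it survives in the chiral limit.

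- The new term is small. For $\alpha_s=0.3$ and $p_T=3$ GeV, Eq. (20) gives $|A_N^\phi|<1.4\times10^{-3}$, well below the few per cent predicted in Ref. [4]. For positive $h_1^u$ and a partonic angle near $90^\circ$, it has the sign of the GPM prediction.

- The two results combine into a quantitative sign test. Let $K\ge0$, and define the mean Sivers shift of the Compton events by
$$
\kappa=\frac{\int d\zeta\,K\,G\,H_C}{\int d\zeta\,\sum_qe_q^2f_q\,G\,H_C}.
$$
Since $\bar\zeta\ge x_1$, Eqs. (5), (7) and (20) give, for the sum of the Sivers and transversity terms in this channel,
$$
p_TA_N^{\rm GPM}>2(1+\nu_0)\,x_1\kappa-\alpha_s^2f_\gamma,\qquad p_TA_N^{\text{CT-3}}<-\tfrac94\,\nu_0\,x_1\kappa+\alpha_s^2f_\gamma .
$$
The signs are therefore opposite whenever $2\nu_0x_1\kappa>\alpha_s^2f_\gamma$, whatever the shape of the Sivers function. For $x_1=0.4$, $\nu_0=1$ and $\alpha_s=0.3$, a shift of 6 MeV is enough.

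- Equation (8) and the combined test concern the quark Sivers term of the Compton channel, at leading order and leading power. They do not bound the Sivers term of the annihilation channel, or the soft-fermion-pole, three-gluon and Boer–Mulders-type terms [6, 7].

- Equation (15) holds for any distribution amplitude, while Eq. (20) uses the asymptotic one and three flavours. The finiteness of the kernels supports factorisation at this order, but we have not proved it to all orders.

The transversity contribution to the asymmetry of isolated photons is thus non-zero and, at its first non-vanishing order, known in closed form. It is too small to affect a sign test at the per cent level.

## References

[1] G. L. Kane, J. Pumplin and W. Repko, Phys. Rev. Lett. 41, 1689 (1978).

[2] J.-W. Qiu and G. Sterman, Phys. Rev. Lett. 67, 2264 (1991).

[3] C. Kouvaris, J.-W. Qiu, W. Vogelsang and F. Yuan, Phys. Rev. D 74, 114013 (2006).

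[4] M. Anselmino, U. D'Alesio and S. Melis, arXiv:1504.03791.

[5] K. Kanazawa, Y. Koike, A. Metz and D. Pitonyak, arXiv:1502.04021.

[6] K. Kanazawa, Y. Koike, A. Metz and D. Pitonyak, Phys. Rev. D 91, 014013 (2015).

[7] Y. Koike and S. Yoshida, Phys. Rev. D 85, 034030 (2012).

[8] L. Gamberg and Z.-B. Kang, arXiv:1208.1962.

[9] L. Gamberg and Z.-B. Kang, Phys. Lett. B 696, 109 (2011).

[10] B. Pire and L. Szymanowski, Phys. Rev. Lett. 103, 072002 (2009).

[11] B. L. Ioffe and A. V. Smilga, Nucl. Phys. B 232, 109 (1984); P. Ball, V. M. Braun and N. Kivel, Nucl. Phys. B 649, 263 (2003).

[12] G. S. Bali, G. Endrődi and S. Piemonte, arXiv:2004.08778.

[13] L. Dixon, arXiv:hep-ph/9601359.

[14] Z. Kunszt, A. Signer and Z. Trócsányi, Phys. Lett. B 336, 529 (1994).

[15] M. L. Mangano and S. J. Parke, Phys. Rep. 200, 301 (1991).

[16] P. Mastrolia, Phys. Lett. B 678, 246 (2009).

[17] Z. Bern, L. Dixon, D. C. Dunbar and D. A. Kosower, Nucl. Phys. B 435, 59 (1995).
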